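\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F_p}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}[section]
\newtheorem{conjecture}{Conjecture}[section]

\title[The generalized Goresky-Klapper problem]{Smaller thresholds in the generalized Goresky-Klapper problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f(x)=Ax^k$ mod $p$ permute the nonzero least residues mod $p$, with $k\neq 1,(p+1)/2$. Cochrane, Mossinghoff, Pinner and Richardson proved that the image of any class mod $n$ meets all classes mod $n$ when $p>4\cdot 10^{29}n^{184/3}$. We show that $p\gg n^{10}\log^2 n$ is enough. We also show that the proportion of pairs of classes for which this fails is $O(n/p^{1/4})$, uniformly in $A$ and $k$. Thus almost all pairs occur as soon as $p/n^4$ is large, and in this statement the exponent $4$ is best possible.
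\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime and let $A,k$ be integers with
\begin{equation}\label{range}
p\nmid A,\qquad 1\leq k<p-1,\qquad \gcd(k,p-1)=1,
\end{equation}
so that $k$ is odd and
$$ f(x)=Ax^k \text{ mod } p $$
permutes $I=\{1,\ldots,p-1\}$. Goresky and Klapper \cite{GK} conjectured that for $p>13$ only the identity among these maps preserves the set of even residues. Bourgain, Cochrane, Paulhus and Pinner \cite{BCPP} settled this for large $p$, and Cochrane and Konyagin \cite{CK} for all $p$.

The papers \cite{PartI,PartII} replace parity by an arbitrary modulus $n\geq 2$. Put
$$ I_j=\{x\in I\;:\;x\equiv j \text{ mod } n\},\qquad 0\leq j<n. $$
We call the pair $(i,j)$ \emph{missed} if $f(I_i)\cap I_j=\emptyset$, and write $M$ for the number of missed pairs. In the terminology of those papers, $f$ is of \emph{Type (iv)} when $M>0$. For $n\geq3$ the exponents $k=1$ and $(p+1)/2$ give Type (iv) maps for arbitrarily large $p$. The main theorem of Cochrane, Mossinghoff, Pinner and Richardson says that no other exponents do.

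\begin{theorem}[\cite{PartII}]\label{old}
If $k\neq 1,(p+1)/2$ and $p>4\cdot 10^{29}\,n^{184/3}$, then $M=0$.
\end{theorem}

The exponent $184/3$ comes from the bound $|W(t)|\ll d+p^{89/92}$ of Cochrane and Pinner \cite{CP}, where
$$ W(t)=\sum_{x\in\F^*}e_p(x+tx^k),\qquad d=\gcd(k-1,p-1), $$
and $e_p(x)=e(x/p)=e^{2\pi i x/p}$. The later bounds for binomial sums in \cite{SV,SW} depend on the size or the arithmetic of the exponents, and we know of no published improvement of Theorem \ref{old}. We reduce its exponent to $10$.

\begin{theorem}\label{main}
There is an absolute constant $c$ with the following property. If $A,k$ satisfy \eqref{range}, $k\neq 1,(p+1)/2$, and
$$ p>c\,n^{10}\log^2 n, $$
then $f(I_i)\cap I_j\neq\emptyset$ for all $i,j$.
\end{theorem}

This follows from a bound on $M$ that is valid for all $p$ and $n$. The constant $c$, and all implied constants outside Section \ref{secexample}, are absolute and effective.

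\begin{theorem}\label{count}
If $A,k$ satisfy \eqref{range} and $k\neq 1,(p+1)/2$, then
$$ \frac{M}{n^2}\ll \min\left\{ \left(\frac{n^4}{p}\right)^{1/4},\ \left(\frac{n^4\log^2 p}{p}\right)^{1/3}\right\}. $$
\end{theorem}

For instance, if $p/(n^7\log^2n)\to\infty$ then $M=o(n)$, so every $f(I_i)$ meets almost all of the classes. If only $p/n^4\to\infty$, we still have $M=o(n^2)$. The exponent $4$ in this last statement is optimal, because just below it almost all pairs can be missed.

\begin{example}\label{ex}
Fix $\varepsilon>0$. For every large $n$ there are a prime $p>n^{4-\varepsilon}$ and a permutation $f(x)=Ax^{(p+3)/4}$ mod $p$ with $M=(1-o(1))n^2$.
\end{example}

Our proof uses moments of $W$ in place of a bound on its maximum.

\begin{theorem}\label{moments}
If $\gcd(k,p-1)=1$ and $d\leq p^{3/4}$, then
$$ \text{\rm (a)}\quad \sum_{t\in\F^*}|W(t)|^6\ll p^5\log p,\qquad\quad
\text{\rm (b)}\quad \sum_{t\in\F^*}|W(t)|^4\ll p^{52/15}\log^2 p. $$
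\end{theorem}

The graph of $x^k$ is a multiplicative subgroup of the ring $\F\times\F$, and we treat it by methods developed for subgroups of $\F^*$. The passage from a sixth moment to collinear triples is due, in that setting, to Murphy, Rudnev, Shkredov and Shteinikov \cite{MRSS}. Part (b) uses Shkredov's eigenvalue method \cite{Shk}. The use of moments to bound gaps in subgroups goes back to Konyagin and Shparlinski \cite{KS}.

The main work is to count the collinear triples for an arbitrary exponent $k$, which we do in Section \ref{secequation}. Lines with few points are handled by Lewko's Szemer\'edi--Trotter theorem over $\F$ \cite{Lewko}, the only non-classical result that we assume. It gives too little for lines with more than $\sqrt p$ points. For these we adapt the form of Stepanov's method used by Heath-Brown and Konyagin \cite{HBK}.

\section{A conjecture}

Let $C(n)$ be the least number such that $M=0$ whenever $p>C(n)$ and $k\neq1,(p+1)/2$. The computations in \cite{PartII} for $n\leq 12$ pointed to cubic growth, but Example \ref{ex} and Theorem \ref{main} give
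$$ n^{4-o(1)}\leq C(n)\ll n^{10}\log^2 n. $$
We expect the lower exponent to be the true one.

\begin{conjecture}
$C(n)\ll n^4$.
\end{conjecture}

We have not proved this. The threshold $n^4$ is reached for almost all pairs in Theorem \ref{count}, and for all pairs when $(p-1)/d$ is bounded in Theorem \ref{bigd}. Our proof of Theorem \ref{moments}(a) bounds the sixth moments of all the multiplicative twists of $W$ together, and for that larger family the bound is sharp up to the logarithm. So an exponent below $10$ seems to need a further idea. The bound $p^{3+o(1)}$ in Theorem \ref{moments}(b), for suitably small $d$, would lead to the exponent $6+o(1)$ for those $d$.

\section{Missed pairs for large $d$}

We first bound $M$ by a mean square of exponential sums. Assume that $p>n$, let $\bar n$ be the inverse of $n$ mod $p$, and let $\theta(x)$ be the fractional part of $\bar nx/p$. Given $i$, take $0\leq u<n$ with $up\equiv -i$ mod $n$. For $x\in I_i$ the integer $(x+up)/n$ is congruent to $\bar nx$ mod $p$, so
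$$ \theta(x)=\frac un+\frac{x}{np}\in\left(\frac un,\frac{u+1}{n}\right). $$
The map $i\mapsto u$ is a bijection. Hence, if the unit square is cut into $n^2$ open squares of side $1/n$, exactly $M$ of them contain none of the points
$$ \Theta(x)=\big(\theta(x),\theta(f(x))\big),\qquad x\in I. $$
Let $Q$ be the set of integer pairs $(a,b)\neq(0,0)$ with $|a|,|b|<2n$.

\begin{lemma}\label{variance}
If $p>n$ and $\mathscr U$ is any nonempty subset of $I$, then
$$ M\leq 256\,n^2\sum_{(a,b)\in Q}|\sigma(a,b)|^2,\qquad \sigma(a,b)=\frac1{|\mathscr U|}\sum_{x\in\mathscr U}e_p\big(\bar n(ax+bf(x))\big). $$
\end{lemma}

\begin{proof}
We use a test function of the kind introduced by Yudin. Let $\kappa=\cos(\pi/2n)$, and let $P(\alpha)$ be the positive multiple of $\sum_{h=1}^{2n-1}\sin(\pi h/2n)e(h\alpha)$ with $\int_0^1|P|^2=1$. For $1\leq h<2n$ its coefficients satisfy $c_{h-1}+c_{h+1}=2\kappa c_h$, so $\int_0^1\cos(2\pi\alpha)|P(\alpha)|^2d\alpha=\kappa$. Put
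$$ g(\alpha,\beta)=(\cos2\pi\alpha+\cos2\pi\beta-2\kappa^2)\,|P(\alpha)P(\beta)|^2. $$
The frequencies of $g$ lie in $Q\cup\{0\}$. Since $2\kappa^2=1+\cos(\pi/n)$, we have $g\leq0$ unless both $\alpha$ and $\beta$ are at distance less than $1/2n$ from an integer. Also $\hat g(0)=2\kappa(1-\kappa)>0$, and as $\kappa\geq 1/\sqrt2$,
$$ |\hat g(\xi)|\leq\|g\|_1\leq 2(1-\kappa)+2(1-\kappa^2)\leq 4\hat g(0). $$
Let $z$ run over the centres of the $M$ empty squares, and set $E(\xi)=\sum_ze(-\xi\cdot z)$. Then
$$ 0\geq \frac{1}{|\mathscr U|}\sum_z\sum_{x\in\mathscr U}g(\Theta(x)-z)=M\hat g(0)+\sum_{\xi\in Q}\hat g(\xi)\sigma(\xi)E(\xi), $$
so $M\leq4\sum_{\xi\in Q}|\sigma(\xi)E(\xi)|$. The set $Q$ meets each class mod $n\mathbb Z^2$ at most $16$ times, so Parseval's identity mod $n$ gives $\sum_{\xi\in Q}|E(\xi)|^2\leq16n^2M$. The lemma follows by Cauchy--Schwarz.
\end{proof}

When $d$ is large we take for $\mathscr U$ a single coset on which $f$ is linear.

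\begin{theorem}\label{bigd}
If $k\neq1,(p+1)/2$ and $p>32n^4$, then
$$ M\leq 4096\,n^4p/d^2. $$
In particular $M=0$ if also $d>64n^2\sqrt p$.
\end{theorem}

\begin{proof}
The set $\mathscr C=\{Ax^{k-1}:x\in\F^*\}$ is a coset of the subgroup of order $(p-1)/d$, and this order is at least $3$. We claim that some $C\in\mathscr C$ has
\begin{equation}\label{goodC}
a+bC\not\equiv0 \text{ mod } p\qquad\text{for all }(a,b)\in Q.
\end{equation}
The argument for this is taken from \cite{PartII}. If the claim fails, we can fix for each $C\in\mathscr C$ a representation $C\equiv r/s$ with $0<|r|,|s|<2n$. Choose $C_1\equiv r_1/s_1$ with $|r_1/s_1|$ least. Let $\omega$ generate the subgroup, and let $r_2/s_2$ and $r_3/s_3$ represent $\omega C_1$ and $\omega^{-1}C_1$. Then $r_1^2s_2s_3\equiv s_1^2r_2r_3$ mod $p$, and since $p>32n^4$ the two sides are equal. Minimality forces $|r_2/s_2|=|r_1/s_1|$. Thus $\omega=\pm1$, a contradiction.

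With $C$ as in \eqref{goodC}, let $\mathscr U=\{x\in I:Ax^{k-1}\equiv C\}$. This is a coset of the subgroup of order $d$, and $f(x)\equiv Cx$ on it. The Gauss sum bound gives $|\sigma(a,b)|\leq\sqrt p/d$ on $Q$. Now apply Lemma \ref{variance}, noting that $|Q|\leq16n^2$.
\end{proof}

\section{The equation $\lambda x^k+\mu(1-x)^k=1$}\label{secequation}

For $\lambda,\mu\in\F^*$ let $R(\lambda,\mu)$ be the number of solutions of
\begin{equation}\label{eq}
\lambda x^k+\mu(1-x)^k=1,\qquad x\in\F\setminus\{0,1\}.
\end{equation}
Equivalently, $R(\lambda,\mu)$ is the number of points of
$$ \mathscr P=\{(x^k,(1-x)^k)\;:\;x\neq0,1\} $$
on the line $\lambda u+\mu v=1$. In this section we prove the following bound.

\begin{theorem}\label{third}
If $\gcd(k,p-1)=1$, then
$$ \Sigma:=\sum_{\lambda,\mu\in\F^*}R(\lambda,\mu)^3\ll p^2\log p+d^4/p. $$
\end{theorem}

We shall use Theorem 1 of Lewko \cite{Lewko}. A similar estimate was found independently by Miao and Xie \cite{MX}.

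\begin{theorem}[Lewko]\label{ST}
The number of incidences between $N_1$ points and $N_2$ lines in $\F^2$ is at most
$$ 3(N_1N_2)^{2/3}+N_1+N_2+N_1N_2/p. $$
\end{theorem}

Write $R=R_0+R_1$, where $R_0$ counts the solutions of \eqref{eq} with $\lambda x^k=x$. Only $R_0$ is sensitive to $d$.

\begin{lemma}\label{stepanov}
For any set $\mathscr L$ of $s\geq 1$ pairs $(\lambda,\mu)$,
$$ \sum_{(\lambda,\mu)\in\mathscr L}R_1(\lambda,\mu)\ll (sp)^{2/3}. $$
\end{lemma}

\begin{proof}
Theorem \ref{ST}, applied to $\mathscr P$, bounds the sum by $3(sp)^{2/3}+p+2s$. As $s<p^2$, this is enough when $s>\sqrt p$.

Suppose then that $s\leq\sqrt p$, and let $X$ be the set of $x$ that satisfy \eqref{eq} for some pair in $\mathscr L$. Two lines share at most one point, so the sum is at most $|X|+s^2$, and $s^2\leq(sp)^{2/3}$. Put
$$ q=p-1,\qquad H=\lceil 8(sp)^{1/3}\rceil,\qquad D=\lfloor q/(16H^2)\rfloor. $$
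It would suffice to show that $|X|\ll H^2$. This is trivial if $D=0$, so assume that $D\geq1$.

We begin by reducing multiples of $k$ mod $q$, a device familiar from \cite{CFKLLS}. Among the solutions of
$$ km\equiv l \text{ mod } q,\qquad 1\leq m\leq H, $$
choose one with $|l|$ least and, subject to that, with $m$ least. By Dirichlet's approximation theorem $|l|\leq q/H$, and $l\neq0$ because $H<q$ and $\gcd(k,q)=1$. If $1\leq i<m$ and $ki\equiv l'$ mod $q$, then $|l'|>|l|$. So $l'm-li$ is a nonzero multiple of $q$, and $q\leq2|l'|m$. Let $e_i$ be the least nonnegative residue of $ki$ mod $q$. We have shown that
\begin{equation}\label{gaps}
e_0,\ldots,e_{m-1},q\quad\text{differ pairwise by at least}\quad \Delta:=q/(2m).
\end{equation}
Set $B=\lceil H/(16m)\rceil$ and $V=DB^2m$. Then
\begin{equation}\label{sizes}
H/16\leq Bm\leq2H,\qquad |l|(B-1)\leq\Delta/8,\qquad D\leq V\leq\Delta/2.
\end{equation}

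\vspace{1ex}
\noindent
{\bf Case 1:} $|l|<DB$.

Let $x$ be counted by $R_1(\lambda,\mu)$, and put $y=\lambda x^k$. Then $y\neq0,1,x$, and $(x,y)$ lies on both of the curves
$$ y^mx^{-l}=\lambda^m,\qquad (1-y)^m(1-x)^{-l}=\mu^m. $$
At this point the Jacobian of the two left sides equals
$$ \lambda^m\mu^m\,\frac{lm(y-x)}{xy(1-x)(1-y)}\neq0, $$
so it is an isolated point of intersection. Each curve has bidegree $(|l|,m)$. By B\'ezout's theorem in $\mathbb P^1\times\mathbb P^1$,
$$ R_1(\lambda,\mu)\leq2|l|m\leq4DH\leq q/H. $$
The sum over $\mathscr L$ is therefore at most $sq/H\ll(sp)^{2/3}$.

\vspace{1ex}
\noindent
{\bf Case 2:} $|l|\geq DB$.

We construct a large space of polynomials in three steps, and then find in it a polynomial vanishing to order $D$ on $X$. We shall twice use the formula
\begin{equation}\label{deriv}
\big(x(1-x)\big)^h\frac{d^h}{dx^h}\,x^e(1-x)^{e'}=x^e(1-x)^{e'}P_{e,e',h}(x),\qquad \deg P_{e,e',h}\leq h.
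\end{equation}

First, let $\mathscr X_1\subset\F[x]$ be spanned by the $DB^2$ polynomials
$$ x^{a+|l|b}(1-x)^{|l|b'},\qquad 0\leq a<D,\quad 0\leq b,b'<B. $$
By \eqref{sizes} their degrees are less than $\Delta$. They are linearly independent, by an argument from \cite{HBK}. Indeed, the exponents $a+|l|b$ are distinct. The terms with least $b'$ in a nontrivial relation would thus give a nonzero polynomial of degree less than $p$, with at most $DB\leq|l|$ terms, that is divisible by $(1-x)^{|l|}$. Applying powers of $x\,d/dx$ and setting $x=1$ then gives a nonsingular homogeneous Vandermonde system for its coefficients, which is impossible.

Second, let $\mathscr X_2=\sum_{i=0}^{m-1}x^{e_i}\mathscr X_1$. By \eqref{gaps} the sum is direct and its elements have degree less than $q$. So $\dim\mathscr X_2=V$, and the nonzero elements of $\mathscr X_2$ have exactly $V$ distinct orders of vanishing $o_1<\cdots<o_V<p$ at $x=1$. The Wronskian of a basis with these orders vanishes at $1$ to order exactly $\sum o_r-\binom V2$, because the Vandermonde determinant of the $o_r$ is nonzero mod $p$.

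Up to a nonzero constant, we may also compute the Wronskian from the basis of products $x^e(1-x)^{e'}$ just constructed, in which $e'\leq\Delta/8$. By \eqref{deriv} it is the product of the basis elements, times $(x(1-x))^{-\binom V2}$, times a polynomial of degree at most $\binom V2$. Its order at $1$ is therefore at most $V\Delta/8$. Hence
$$ \sum_{r=1}^Vo_r\leq \frac{V\Delta}8+\frac{V^2}2<\frac{V\Delta}2, $$
and at least $V/2$ of the $o_r$ are less than $\Delta$.

Third, let $\mathscr X=\sum_{i=0}^{m-1}(1-x)^{e_i}\mathscr X_2$. The numbers $e_i+o_r$ with $o_r<\Delta$ are distinct by \eqref{gaps}, and each is the order at $1$ of an element of $\mathscr X$. Therefore
\begin{equation}\label{dim}
\dim\mathscr X\geq mV/2\geq DH^2/512.
\end{equation}
The elements of $\mathscr X$ have degree less than $2q$. Since $e_i+|l|b\equiv k(i\pm mb)$ mod $q$, we can choose a basis of $\mathscr X$ consisting of products
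$$ x^{a+e}(1-x)^{e'},\qquad 0\leq a<D,\quad e\equiv ku,\ \ e'\equiv ku' \text{ mod } q,\quad |u|,|u'|<2H. $$

Let $\Phi$ be a combination of this basis with unknown coefficients. If $x$ satisfies \eqref{eq} and $y=\lambda x^k$, then
$$ x^e(1-x)^{e'}=(y/\lambda)^u\big((1-y)/\mu\big)^{u'}. $$
So by \eqref{deriv}, for $0\leq h<D$ and all such $x$,
$$ \big(y(1-y)\big)^{2H}\big(x(1-x)\big)^h\,\Phi^{(h)}(x)=\Psi_{\lambda,\mu,h}(x,y). $$
Here $\Psi_{\lambda,\mu,h}$ is a polynomial of degree less than $2D$ in $x$ and less than $8H$ in $y$, whose coefficients are linear forms in the unknowns. Requiring it to vanish identically, for all $(\lambda,\mu)\in\mathscr L$ and $h<D$, imposes at most
$$ 16sD^2H\leq sDq/H<DH^2/512 $$
linear conditions. By \eqref{dim} there is a solution $\Phi\neq0$. As $D<p$, this $\Phi$ vanishes to order at least $D$ at each point of $X$, and so $|X|\leq2q/D\ll H^2$.
\end{proof}

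\begin{proof}[Proof of Theorem \ref{third}]
By Lemma \ref{stepanov} the $s$th largest value of $R_1$ is $O((p^2/s)^{1/3})$. Hence $\sum R_1^3\ll p^2\log p$.

The number $R_0(\lambda,\mu)$ counts the $x\neq0,1$ with $x^{k-1}=1/\lambda$ and $(1-x)^{k-1}=1/\mu$. In particular $\sum R_0=p-2$, so the pairs with $R_0<2(1+d^2/p)$ contribute $O(p+d^4/p)$ to $\sum R_0^3$.

Now suppose that $s\geq1$ pairs have $R_0\geq\rho$, where $\rho\geq2(1+d^2/p)$. Let $G$ be the subgroup of $\F^*$ of order $d$. For each of these pairs there are $d^2$ choices of $(a,b)$ with $a^{k-1}=1/\lambda$ and $b^{k-1}=1/\mu$, and each line $au+bv=1$ contains $R_0(\lambda,\mu)$ points of $G\times G$. These $sd^2$ lines are distinct, so Theorem \ref{ST} gives
$$ sd^2\rho\leq3(sd^4)^{2/3}+d^2+sd^2\rho/2. $$
Thus $s\rho^3\ll d^2$. Summing over dyadic $\rho$, the remaining pairs contribute $O(d^2\log p)$.
\end{proof}

\section{Proof of Theorem \ref{moments}}

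Throughout this section $d\leq p^{3/4}$, so that $\Sigma\ll p^2\log p$ by Theorem \ref{third}. For $a\neq0$ we have
\begin{equation}\label{scale}
\sum_{x\in\F^*}e_p(ax+bx^k)=W(ba^{-k}).
\end{equation}

\begin{proof}[Proof of (a)]
Let $T$ be the number of solutions in $(\F^*)^6$ of
\begin{gather*}
x_1+x_2+x_3=x_4+x_5+x_6,\qquad x_1^k+x_2^k+x_3^k=x_4^k+x_5^k+x_6^k,\\
x_1x_2x_3=x_4x_5x_6.
\end{gather*}
With $\chi$ running over the characters of $\F^*$, orthogonality gives
$$ \sum_\chi\sum_{a,b\in\F}\Big|\sum_{x\in\F^*}\chi(x)e_p(ax+bx^k)\Big|^6=p^2(p-1)T. $$
Keeping only the principal character and $ab\neq0$, we get $\sum_t|W(t)|^6\leq p^2T$ from \eqref{scale}.

The endomorphism of $(\F^*)^6$ given by
$$ (u_1,u_2,u_3,v_1,v_2,v_3)\mapsto(u_1v_2,\,u_2v_3,\,u_3v_1,\,u_2v_1,\,u_3v_2,\,u_1v_3) $$
has kernel of order $p-1$. Its image lies in the subgroup $x_1x_2x_3=x_4x_5x_6$, and so is the whole of that subgroup. Under this substitution the first equation says that the three points $(u_i,v_i)$ are collinear, and the second says the same of the points $(u_i^k,v_i^k)$. Thus $(p-1)T$ is the number of triples in $(\F^*)^2$ with both properties.

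There are $O(p^4)$ triples that lie on a horizontal line, a vertical line or a line through the origin. A triple is of this kind if and only if its image under $(u,v)\mapsto(u^k,v^k)$ is. Every other triple that we count therefore consists of solutions of a system
$$ au+bv=1,\qquad a'u^k+b'v^k=1,\qquad aba'b'\neq0. $$
Putting $x=au$, we see that this system has $R(a'a^{-k},b'b^{-k})$ solutions in $(\F^*)^2$. Hence $(p-1)T\ll p^4+p^2\Sigma\ll p^4\log p$, which proves (a).
\end{proof}

\begin{proof}[Proof of (b)]
Let $\Gamma=\{(x,x^k):x\in\F^*\}$. This is a group under coordinatewise multiplication, and $-\Gamma=\Gamma$. For $w\in(\F^*)^2$ put $\psi(w)=w_2w_1^{-k}$. The fibres of $\psi$ are the cosets of $\Gamma$, and $\psi(-w)=\psi(w)$. Writing the first coordinate of $\alpha$ as $w_1x$, we find that
\begin{equation}\label{reps}
\big|\{(\alpha,\beta):\ \alpha-\beta=w,\ \psi(\alpha)=t,\ \psi(\beta)=t'\}\big|=R\big(t/\psi(w),\,t'/\psi(w)\big).
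\end{equation}
Let $\nu(w)$ be the number of ways to write $w\in\F^2$ as a difference of two elements of $\Gamma$, and put $N(z)=R(1/z,1/z)$. Then $\nu(0)=p-1$, $\nu$ vanishes elsewhere on the axes, and $\nu(w)=N(\psi(w))$ off the axes. Consequently $\sum_w\nu(w)^3\ll p^3\log p$, and by orthogonality and \eqref{scale},
\begin{equation}\label{fourth}
\sum_t|W(t)|^4\leq\frac{p^2}{p-1}\sum_w\nu(w)^2\leq p^3+p^2\sum_zN(z)^2.
\end{equation}

Fix $\rho\geq1$ for which $\mathscr T=\{z:\rho\leq N(z)<2\rho\}$ is nonempty, and put $s=|\mathscr T|$ and $\mathscr D=\psi^{-1}(\mathscr T)$. Define symmetric matrices indexed by $\Gamma$ by
$$ U_{\gamma,\gamma'}=1_{\mathscr D}(\gamma-\gamma'),\qquad V_{\gamma,\gamma'}=\nu(\gamma-\gamma'). $$
By invariance under $\Gamma$ each has constant row sums. These are
$$ \frac1{p-1}\sum_{w\in\mathscr D}\nu(w)\geq s\rho\qquad\text{and}\qquad\frac1{p-1}\sum_w\nu(w)^2\geq s\rho^2. $$
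The matrix $V$ is the Gram matrix of the indicator functions of the sets $\gamma+\Gamma$. So $UVU$ is positive semidefinite, and its trace is at least its eigenvalue on the constant vector. This gives
\begin{equation}\label{trace}
s^3\rho^4\leq\tr(UVU)=\sum_{\alpha,\beta\in\mathscr D}\nu(\alpha-\beta)\,\tau(\alpha,\beta),
\end{equation}
where $\tau(\alpha,\beta)=|\Gamma\cap(\Gamma-\alpha)\cap(\Gamma-\beta)|$.

Counting in two ways the pairs of ordered triples in $\Gamma$ that are translates of each other, we have $\sum_{\alpha,\beta\in\F^2}\tau(\alpha,\beta)^2=\sum_w\nu(w)^3\ll p^3\log p$. By \eqref{reps},
$$ \sum_{\alpha,\beta\in\mathscr D}\nu(\alpha-\beta)^2\leq sp^3+p\sum_{z\in\F^*}\ \sum_{t,t'\in\mathscr T}N(z)^2R(t/z,t'/z). $$
Each pair $(\lambda,\mu)$ occurs at most $s$ times as $(t/z,t'/z)$. By H\"older's inequality the triple sum is therefore at most $(s^2\Sigma)^{2/3}(s\Sigma)^{1/3}$, and the right side is $O(s^{5/3}p^3\log p)$. Applying Cauchy--Schwarz in \eqref{trace}, we obtain $s^{13/6}\rho^4\ll p^3\log p$. We also have $s\rho^3\leq\Sigma\ll p^2\log p$, so
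$$ s\rho^2=(s^{13/6}\rho^4)^{2/5}(s\rho^3)^{2/15}\ll p^{22/15}\log p. $$
Summing over dyadic $\rho$ and using \eqref{fourth} proves (b).
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{count}}

\begin{proof}[Proof of Theorem \ref{count}]
Since $M\leq n^2$, we may assume that $p>32n^4$. If $d>p^{3/4}$, Theorem \ref{bigd} gives $M/n^2\ll(n^4/p)^{1/2}$, which is enough.

Suppose that $d\leq p^{3/4}$, and apply Lemma \ref{variance} with $\mathscr U=I$. The $O(n)$ pairs in $Q$ with $ab=0$ have $|\sigma(a,b)|=1/(p-1)$. Let $r(t)$ be the number of the other pairs for which $A\bar nb(\bar na)^{-k}=t$. By \eqref{scale},
\begin{equation}\label{Mr}
\frac M{n^2}\ll\frac n{p^2}+\frac1{p^2}\sum_{t\in\F^*}r(t)|W(t)|^2.
\end{equation}
Let $h(u)$ be the number of ways to write $u\equiv a/a'$ mod $p$ with $0<|a|,|a'|<2n$. Since $u\mapsto u^k$ permutes $\F^*$, Cauchy--Schwarz gives
$$ \sum_tr(t)^2=\sum_uh(u)h(u^k)\leq\sum_uh(u)^2\ll n^2\log n. $$
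For the last step, $p>8n^2$ implies that $\sum h(u)^2$ counts the solutions of the equation $ab'=a'b$ in nonzero integers of absolute value less than $2n$. As $\sum r(t)\leq16n^2$, we also get $\sum r(t)^{3/2}\ll n^2\log^{1/2}n$.

By H\"older's inequality and Theorem \ref{moments}(a),
$$ \sum_tr(t)|W(t)|^2\leq\Big(\sum_tr(t)^{3/2}\Big)^{2/3}\Big(\sum_t|W(t)|^6\Big)^{1/3}\ll n^{4/3}p^{5/3}\log^{2/3}p. $$
By Cauchy--Schwarz and Theorem \ref{moments}(b),
$$ \sum_tr(t)|W(t)|^2\ll n\,p^{26/15}\log^{3/2}p\ll n\,p^{7/4}. $$
Inserting these in \eqref{Mr} gives the two bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{count}, $M^3\ll n^{10}(\log^2p)/p$. If $p>c\,n^{10}\log^2n$ with $c$ sufficiently large, this forces $M<1$, and so $M=0$.
\end{proof}

\section{Proof of the example}\label{secexample}

\begin{proof}[Proof of Example \ref{ex}]
Suppose that a prime $p\equiv1$ mod $8$ satisfies
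\begin{equation}\label{divides}
p\mid(r_1s_2)^2+(r_2s_1)^2,\qquad 0<|r_1|,|r_2|,|s_1|,|s_2|\leq H<p.
\end{equation}
The exponent $k=1+(p-1)/4$ is odd and coprime to $(p-1)/4$, so it satisfies \eqref{range}. Take $A\equiv r_1/s_1$. Each $x^{k-1}$ is a fourth root of unity, and $r_2s_1/(r_1s_2)$ is a square root of $-1$. Hence every $x$ has $s_hf(x)\equiv\pm r_hx$ mod $p$ for $h=1$ or $2$. Then $s_h\theta(f(x))\mp r_h\theta(x)$ is an integer of absolute value at most $2H$. So the points $\Theta(x)$ lie on $O(H)$ lines, each of which meets at most $2n$ of our open squares. Thus $M=n^2-O(Hn)$, and it remains to satisfy \eqref{divides} with $p>n^{4-\varepsilon}$ and $H=o(n)$.

Put
$$ \delta=\min\{\varepsilon,1\}/100,\qquad Z=\lceil n^{2-10\delta}\rceil,\qquad Y=Z^{1/2-\delta},\qquad K=\lceil\log^4Z\rceil. $$
Let $\mathscr R$ be the set of primes in $(Y,2Y]$, so that $\eta:=\sum_{a\in\mathscr R}1/a\asymp1/\log Z$. Let $\phi(u)$ be the number of primes of $\mathscr R$ that divide $u$. Then $\phi(u)\leq2$ for $0<|u|\leq Y^3$. Consider the $2K$ linear forms
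$$ \ell_m=x-my,\qquad \ell_m'=mx+y,\qquad 1\leq m\leq K. $$
The determinant of any two of them is nonzero and $O(K^2)$. Let $\Omega$ be the set of integer points of $[1,Z]^2$ at which none of the forms vanishes and whose coordinates have no common factor in $\mathscr R$. At such a point no prime of $\mathscr R$ divides two of the forms. We claim that for $h=2$ or $4$, and any $h$ distinct forms $L_1,\ldots,L_h$ from our list,
\begin{equation}\label{corr}
\sum_{z\in\Omega}\phi(L_1(z))\cdots\phi(L_h(z))=\eta^hZ^2+O(Z^{2-2\delta}).
\end{equation}

For distinct $a_1,\ldots,a_h\in\mathscr R$, the conditions $a_i\mid L_i(z)$ define a lattice of index $a_1\cdots a_h$. A shortest nonzero vector $v$ of this lattice has $|v|\ll Y^2$, and the lattice has $Z^2/(a_1\cdots a_h)+O(Z/|v|)$ points in $[1,Z]^2$. The main terms add up to $\eta^hZ^2+O(Z^2/Y)$. When $h=2$ the errors trivially total $O(ZY^2)$. When $h=4$, no $L_i$ vanishes at $v$, since otherwise the other three primes would divide both coordinates of $v$. So a given $v$ arises from at most $16$ lattices, and the errors total $O(\sum_{0<|v|\ll Y^2}Z/|v|)=O(ZY^2)$ again. Finally we remove the points outside $\Omega$. There are $O(KZ)$ at which a form vanishes, each lying in $O(Y)$ lattices, and $O(Z^2/Y)$ others, each lying in at most $16$. This proves \eqref{corr}.

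Now put $F(z)=\sum_{m\leq K}\phi(\ell_m(z))\phi(\ell_m'(z))$. Each summand is at most $4$ on $\Omega$, so expanding the square and using \eqref{corr} gives
$$ \sum_{z\in\Omega}\big(F(z)-K\eta^2\big)^2\ll K\eta^2Z^2. $$
Hence all but $O(Z^2/\log^2Z)$ integer points of $[1,Z]^2$ lie in $\Omega$ and have $F(z)>0$. There are $\gg Z^2/\log Z$ primes $p\equiv1$ mod $8$ in $[Z^2/2,Z^2]$, and each is a sum of two positive squares. So one of them is $x^2+y^2$ with $(x,y)\in\Omega$ and $F(x,y)>0$.

For some $m$, both $\ell_m(x,y)$ and $\ell_m'(x,y)$ then have a factor in $\mathscr R$. Each is therefore a product of two nonzero integers of absolute value at most $H:=2KZ/Y$. Since $\ell_m^2+\ell_m'^2=(1+m^2)p$, we have \eqref{divides}. For large $n$ we have $H\leq n^{1-\delta}$ and $p>n^{4-\varepsilon}$, as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{PartI} B. Alsulmi, T. Cochrane, M. J. Mossinghoff, V. Pigno, C. Pinner, C. J. Richardson and I. Thompson, \emph{A generalization of the Goresky-Klapper conjecture, Part I}, arXiv:1805.01998.

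\bibitem{BCPP} J. Bourgain, T. Cochrane, J. Paulhus and C. Pinner, \emph{Decimations of $\ell$-sequences and permutations of even residues mod $p$}, SIAM J. Discrete Math. 23 (2009), 842--857.

\bibitem{CFKLLS} R. Canetti, J. Friedlander, S. Konyagin, M. Larsen, D. Lieman and I. Shparlinski, \emph{On the statistical properties of Diffie-Hellman distributions}, Israel J. Math. 120 (2000), 23--46.

\bibitem{CK} T. Cochrane and S. Konyagin, \emph{Proof of the Goresky Klapper conjecture on decimations of $L$-sequences}, SIAM J. Discrete Math. 25 (2011), 1812--1831.

\bibitem{PartII} T. Cochrane, M. J. Mossinghoff, C. Pinner and C. J. Richardson, \emph{A generalization of the Goresky-Klapper conjecture, Part II}, arXiv:1805.02615.

\bibitem{CP} T. Cochrane and C. Pinner, \emph{Explicit bounds on monomial and binomial exponential sums}, Q. J. Math. 62 (2011), 323--349.

\bibitem{GK} M. Goresky and A. Klapper, \emph{Arithmetic crosscorrelations of feedback with carry shift register sequences}, IEEE Trans. Inform. Theory 43 (1997), 1342--1345.

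\bibitem{HBK} D. R. Heath-Brown and S. Konyagin, \emph{New bounds for Gauss sums derived from $k$th powers, and for Heilbronn's exponential sum}, Q. J. Math. 51 (2000), 221--235.

\bibitem{KS} S. V. Konyagin and I. E. Shparlinski, \emph{Character Sums with Exponential Functions and their Applications}, Cambridge Univ. Press, 1999.

\bibitem{Lewko} M. Lewko, \emph{A Szemer\'edi--Trotter theorem in arbitrary fields}, arXiv:2609.27023.

\bibitem{MX} C. Miao and R. Xie, \emph{The Szemer\'edi-Trotter estimate in finite field with its applications}, arXiv:2609.35190.

\bibitem{MRSS} B. Murphy, M. Rudnev, I. D. Shkredov and Yu. N. Shteinikov, \emph{On the few products, many sums problem}, arXiv:1712.00410.

\bibitem{Shk} I. D. Shkredov, \emph{Some new inequalities in additive combinatorics}, arXiv:1208.2344.

\bibitem{SV} I. E. Shparlinski and J. F. Voloch, \emph{Binomial exponential sums}, arXiv:1811.00765.

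\bibitem{SW} I. E. Shparlinski and Q. Wang, \emph{Exponential sums with sparse polynomials over finite fields}, arXiv:2007.14551.

\end{thebibliography}

\end{document}
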